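# Reconfiguring labelled bases with a linear number of exchanges

Claude

*Autonomous unpublished manuscript*

Give each element of a matroid basis a distinct label, and let every exchange pass the label of the departing element to the arriving one. We show that if one labelled basis of a rank-$r$ matroid can be turned into another, then $O(r)$ exchanges are enough. This is optimal, and it improves both bounds of Lubiw and Pathak: $O(r^{1.5})$ for general matroids and $O(r\log r)$ for spanning trees. We also show that the distance between two given labelled bases can be approximated within a constant factor in polynomial time, while approximating it arbitrarily well is NP-hard, even for spanning trees.

## 1 Introduction

Labels can make a reconfiguration problem harder. A linear number of flips connects any two triangulations of a convex $n$-gon, but $\Theta(n\log n)$ flips are needed in the worst case once the diagonals are labelled. This was shown in Verdonschot's thesis [17, Chapter 7], in joint work with Bose, Lubiw and Pathak [6]. Their upper bound rests on a partition step. Two groups of labels trade places at linear cost, because every other diagonal can be flipped out of the way, leaving a smaller polygon, and flipped back later. Their lower bound uses the counting method of Sleator, Tarjan and Thurston [15].

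Spanning trees, and more generally the bases of a matroid, have a similar operation: exchange one element for another. Without labels, $r$ exchanges connect any two bases of a rank-$r$ matroid. Hernando et al. [8] showed that all edge-labelled spanning trees of a 2-connected graph can be reached from each other. Pathak [13] extended this to matroids, where the only obstruction is that a label cannot leave its connected component.

How many exchanges does this take? Lubiw and Pathak [11] proved that $O(r^{1.5})$ suffice in general, and $O(r\log r)$ for graphic matroids. They first move to a basis in which any two labels can be swapped quickly, and then swap labels one pair at a time. To our knowledge, these have remained the best upper bounds, with only a linear lower bound known. The complexity of finding a shortest sequence also appears to have been open.

We close the gap by showing that $O(r)$ exchanges suffice in every matroid. Thus, in contrast to triangulations, labels increase the worst-case distance by at most a constant factor. Applied to a suitable minor, the same theorem determines the distance between any two labelled bases up to a constant factor.

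The proof starts by carrying the partition step of [17] over to matroids, with a theorem of Tutte [16] supplying the smaller instance. Using this step for quicksort would still cost a logarithmic factor, so we use it to transport labels in bulk instead. We construct a canonical basis that has a *hub* of $\Omega(\sqrt r)$ elements, any two of which can swap labels at constant cost, and in which everything else is within logarithmic distance of the hub. The hub comes from an inequality of Lemos and Oxley [10], and the distance bound from the path argument of Gyárfás [7]. The classical decomposition behind rearrangeable switching networks [5] then sorts the labels with a constant number of passes through the hub, much as one permutes data in external memory [1].

Section 3 proves the upper bound and Section 4 gives lower bounds. Section 5 deals with shortest sequences. The proofs of four known auxiliary lemmas are collected in Section 7.

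## 2 Preliminaries

We use the matroid terminology of Oxley [12]. Logarithms have base 2, and algorithms access the matroid through an independence oracle.

**Labelled bases.** Let $M$ be a matroid of rank $r$ on a ground set $E$. A *labelled basis* is a basis $B$ together with a bijection from $\{1,\dots,r\}$ to $B$. Elements outside $B$ are *free*. An *exchange* replaces some $e\in B$ by a free element $f$, provided that $B-e+f$ is a basis, and moves the label of $e$ to $f$. Exchanges can be undone, and their validity does not depend on the labels. A sequence of exchanges *realizes* a permutation $\sigma$ of $B$ if it starts and ends at $B$ and takes the label on each $x$ to $\sigma(x)$.

**Fundamental graphs.** The *fundamental graph* $G=G(M,B)$ is the bipartite graph on $E$ in which $e\in B$ and $f\notin B$ are adjacent if $B-e+f$ is a basis. The neighbours of a free element are the other elements of its fundamental circuit. The neighbours of an element of $B$ are the other elements of its fundamental cocircuit. For $Z\subseteq E$, we write $G[Z]$ for the induced subgraph, and $N[Z]$ for $Z$ together with its neighbours.

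Let $M_Z$ be the minor obtained by contracting $B\setminus Z$ and deleting the free elements outside $Z$. A set $S\subseteq Z$ is a basis of $M_Z$ exactly when $S\cup(B\setminus Z)$ is a basis of $M$. Hence $G[Z]$ is the fundamental graph of $B\cap Z$ in $M_Z$, and every sequence of exchanges in $M_Z$ is also one in $M$.

We need two standard results.

**Lemma 1 (Krogdahl [9]; see [12, Section 4.3]).** *For every basis $B$, the components of $G(M,B)$ are the connected components of $M$.*

**Lemma 2 (Tutte [16]).** *If $M$ is connected and $e\in E$, then $M\backslash e$ or $M/e$ is connected.*

Every exchange moves a label along an edge of the current fundamental graph, so Lemma 1 shows that labels stay in their components. We call two labelled bases *compatible* if each label lies in the same component of $M$ in both.

**Observation 3 (Swap).** *If $x,y\in B$ have a common neighbour $f$, then three exchanges realize the transposition of $x$ and $y$.*

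*Proof.* Pass from $B$ to $B+f-x$, then to $B+f-y$, and then back to $B$. ∎

## 3 Upper bound

We first develop the partition step, then construct the canonical basis, and finally show how to sort its labels.

### 3.1 Partitioning

The following is the matroid counterpart of [17, Lemma 7.1]. It gives no control over which labels are paired up, but we will not need any.

**Lemma 4 (Partition).** *Suppose that $G[Z]$ is connected, and let $X$ and $Y$ be disjoint subsets of $B\cap Z$ of equal size. With at most $2|Z|+3|X|$ exchanges, we can realize an involution that maps $X$ to $Y$ and fixes $B\setminus(X\cup Y)$.*

*Proof.* By passing to $M_Z$, we may assume that $Z=E$ and that $M$ is connected. We use induction on $|E|+|X|$. If $X$ is empty, there is nothing to do. Otherwise, call the elements of $B\setminus(X\cup Y)$ *neutral*. There are three cases.

**Case 1.** *There is a neutral element $e$, and $M/e$ is connected.* We apply induction to $M/e$ with the basis $B-e$. The label on $e$ never moves.

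**Case 2.** *There is a neutral element $e$, and $M/e$ is not connected.* Then $M\backslash e$ is connected by Lemma 2. We exchange $e$ for any of its neighbours $f$. The set $B-e+f$ is a basis of $M\backslash e$ that contains $X$ and $Y$, so we can apply induction to it. This returns the label on $f$ to $f$, and one more exchange puts it back on $e$. The total is at most $2(|E|-1)+3|X|+2$.

**Case 3.** *No element is neutral.* Since $G$ is connected and $B=X\cup Y$, some free element is adjacent to both an $x\in X$ and a $y\in Y$. We swap their labels with three exchanges, and apply induction to $X-x$ and $Y-y$. ∎

### 3.2 The canonical basis

Call a matroid *sparse* if its ground set is the union of two independent sets. A sparse matroid of rank $r$ has at most $2r$ elements.

**Lemma 5.** *Let $B$ be a basis of a connected matroid of rank at least 2. There is an independent set $F$ of free elements such that the restriction to $B\cup F$ is connected.*

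*Proof.* We grow sets $R\subseteq B$ and $F$ such that $G[R\cup F]$ is connected, $F$ is independent, and all neighbours of $F$ lie in $R$. Initially, $R$ is a single element and $F$ is empty.

While $R\neq B$, the connectivity of $G$ gives a free element $f$ with one neighbour in $R$ and one in $B\setminus R$. The set $R$ spans $F$ but not $f$, so $F+f$ is independent. We add $f$ to $F$ and its neighbours to $R$. Once $R=B$, the result follows from Lemma 1. ∎

Next, we track how an exchange changes the fundamental graph. To *pivot* on an edge $ef$ is to perform the corresponding exchange and then interchange the names of $e$ and $f$. The renaming keeps both sides of the bipartition fixed. Up to names, any sequence of pivots ends at the fundamental graph of a basis.

**Lemma 6 (Pivot rule).** *A pivot on $ef$ preserves the neighbourhoods of $e$ and $f$. It can only change the adjacency of pairs that consist of a neighbour of $e$ other than $f$ and a neighbour of $f$ other than $e$. Every such pair that was not adjacent becomes adjacent.*

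In a single pivot, a vertex adjacent to $e$ or $f$ stays adjacent to it, and a vertex adjacent to neither keeps its whole neighbourhood. Repeating this gives the following.

**Observation 7.** *Pivots on edges with both ends in a set $U$ preserve the set $N[U]$, as well as the neighbourhood of every vertex outside $N[U]$.*

**Lemma 8 (Collapse).** *Let $P$ be the vertex set of an induced path in $G$. By pivoting on edges inside $P$, we can make the diameter of $G[P]$ at most 4.*

*Proof.* Let the path be $v_0,\dots,v_k$. For $j=1,2,\dots$, as long as $v_{2j+1}$ exists, we pivot on $v_{2j-1}v_{2j}$. Before the $j$-th pivot, three invariants hold:

1. All edges of the path are present.
2. The vertex $v_0$ is adjacent to $v_1,v_3,\dots,v_{2j-1}$.
3. For $i\ge 2j$, the only neighbours of $v_i$ in $P$ are its neighbours on the path.

They are true for $j=1$. By Lemma 6 and the third invariant, the $j$-th pivot affects only those pairs in $P$ that consist of $v_{2j+1}$ and a neighbour $v_i$ of $v_{2j-1}$ with $i<2j-1$. None of these pairs is adjacent, so all of them become adjacent, including $v_0v_{2j+1}$. Thus the invariants hold for $j+1$.

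In the end, $v_0$ is adjacent to every vertex of odd index, and hence within distance 2 of all of $P$. ∎

Paths that are not adjacent to each other can be collapsed independently. The next lemma tells us which paths to choose.

**Lemma 9 (Gyárfás path [7]; see also [4]).** *In a connected graph on $m$ vertices, every vertex is the start of an induced path $P$ such that each component left after removing $N[P]$ has at most $m/2$ vertices.*

**Lemma 10.** *Let $U$ be a set of $m$ vertices such that $G[U]$ is connected, and let $w\notin U$ have a neighbour in $U$. By pivoting on edges inside $U$, we can bring every vertex of $U$ within distance $6\log m+6$ of $w$ in $G[U+w]$.*

*Proof.* We use induction on $m$. Let $P$ be a path given by Lemma 9 for $G[U]$, starting at a neighbour of $w$. Let $K_1,\dots,K_t$ be the components of $G[U\setminus N[P]]$. Since $G[U]$ is connected, each $K_i$ has a neighbour $w_i\in U\cap N[P]$.

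First collapse $P$. By Observation 7, the set $N[P]$, which contains $w$, is preserved, and the vertices of each $K_i$ keep their neighbours. Every vertex of $U\cap N[P]$ is now within distance $1+4+1=6$ of $w$, along edges of $G[U+w]$ that have an end in $P$. If $t=0$, which includes the case $m=1$, we are done.

Otherwise, apply induction to each pair $(K_i,w_i)$ in turn. The vertices of $P$ and of every other $K_j$ lie outside $N[K_i]$, so pivots inside $K_i$ do not change any edge incident to them. Hence none of these steps disturbs another, or the collapse of $P$. Each vertex of $K_i$ ends up within distance
$$6+\big(6\log(m/2)+6\big)=6\log m+6$$
of $w$. ∎

The last ingredient provides the hub.

**Lemma 11 (Lemos and Oxley [10]).** *A connected matroid on $m\ge2$ elements has a circuit or a cocircuit with at least $\sqrt{m-1}+1$ elements.*

**Lemma 12 (Canonical basis).** *A sparse connected matroid of rank $r\ge2$ has a basis $B$ and an element $v$ such that, in the fundamental graph of $B$,*

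1. *at least $\sqrt r/2$ elements of $B$ are within distance 2 of $v$, and*
2. *every element is within distance $6\log r+14$ of $v$.*

*Proof.* The matroid has more than $r$ elements, so Lemma 11 gives a circuit or cocircuit $D$ with $|D|\ge\sqrt r+1$. Pick any $v\in D$.

If $D$ is a circuit, extend $D-v$ to a basis. Then $v$ has at least $\sqrt r$ neighbours, all of them in the basis.

If $D$ is a cocircuit, take a basis of the hyperplane $E\setminus D$ and add $v$. The neighbours of $v$ are then the elements of $D-v$. Let $W$ be the set of basis elements adjacent to some element of $D-v$. This set spans $D-v$, which has rank at least $|D-v|/2$ because the matroid is sparse. Hence $|W|\ge\sqrt r/2$, and all of $W$ is within distance 2 of $v$.

In both cases the first property holds. Now remove all vertices within distance 2 of $v$. Each remaining component $U$ has at most $2r$ vertices, and has a neighbour $w$ at distance 2 from $v$. We apply Lemma 10 to each such pair $(U,w)$ in turn.

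The vertex $v$, its neighbours, and the other components all lie outside $N[U]$. So by Observation 7, the first property survives and the components do not interfere with each other. Every element ends up within distance $2+6\log(2r)+6$ of $v$. ∎

**Corollary 13.** *Every connected matroid of rank $r\ge2$ has a basis whose fundamental graph has diameter $O(\log r)$.*

*Proof.* Apply Lemma 12 to the restriction from Lemma 5. Each element outside this restriction has a neighbour in the basis. ∎

### 3.3 Sorting

Fix $B$ and $v$ as in Lemma 12. The *hub* $H$ is the set of elements of $B$ within distance 2 of $v$. Let $T$ be a breadth-first search tree of $G$ rooted at $v$. Its depth is at most $h=\lceil6\log r\rceil+14$. For $Y\subseteq B$, let $T(Y)$ be the set of vertices on the paths in $T$ from $v$ to the elements of $Y$.

Any transposition of two elements of $H$ takes at most nine exchanges. Indeed, if $v$ is free, it is a common neighbour of all of $H$, and Observation 3 applies directly. If $v\in B$, it shares a neighbour with every other element of $H$, and we use $(x\,y)=(v\,x)(v\,y)(v\,x)$. Therefore a permutation of $k$ elements of $H$ takes at most $9k$ exchanges. The partition step extends this to sets outside the hub.

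**Lemma 14 (Load).** *Let $Y\subseteq B$ be non-empty with $|Y|\le|H|$. Every permutation $\sigma$ of $B$ that fixes $B\setminus Y$ can be realized with at most $4|T(Y)|+23|Y|$ exchanges.*

*Proof.* Since $|Y|\le|H|$, we can choose $X\subseteq H\setminus Y$ with $|X|=|Y\setminus H|$. The set $Z=T(X\cup Y)$ induces a connected subgraph of $G$. The elements of $X$ have depth at most 2, so $|Z|\le|T(Y)|+2|Y|$. By Lemma 4, we can realize an involution $\varphi$ that maps $Y\setminus H$ to $X$, and fixes everything outside these two sets, with at most $2|T(Y)|+7|Y|$ exchanges.

The permutation $\varphi\sigma\varphi$ moves only elements of $\varphi(Y)\subseteq H$, so it takes at most $9|Y|$ exchanges. We obtain $\sigma$ by realizing $\varphi$, then $\varphi\sigma\varphi$, and then $\varphi$ again. ∎

To keep $T(Y)$ small, we load elements that are close together in $T$. List the elements of $B$ in a preorder of $T$. A *block* is a set of $h$ consecutive elements of this list.

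**Lemma 15.** *If $Y$ is a disjoint union of blocks and $|Y|\le|H|$, then every permutation of $Y$ can be realized with at most $35|Y|$ exchanges.*

*Proof.* By Lemma 14, it suffices to show that $|T(Y)|\le3h$ when $Y$ is a single block. Let $y$ be its first element. A vertex of $T(Y)$ that comes no later than $y$ in the preorder lies on the path from $v$ to $y$. There are at most $h+1$ of these.

Now consider the vertices of $T(Y)$ that come after $y$. Those in $B$ belong to $Y-y$. Each free one has a child in $T(Y)$, which is in $B$ and also comes after $y$. So there are at most $2(h-1)$ of these vertices, and at most $3h-1$ in total. ∎

It remains to split an arbitrary permutation into pieces that fit in the hub.

**Lemma 16 (Three-stage routing; see Beneš [5]).** *For finite sets $P$ and $Q$, every permutation of $P\times Q$ is a product of three permutations, where the first and last change only the $P$-coordinate and the middle one changes only the $Q$-coordinate.*

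**Lemma 17 (Sort).** *Every permutation of the canonical basis can be realized with $O(r)$ exchanges.*

*Proof.* Let $a=\lfloor(r/h)^{1/3}\rfloor$. Since $h=O(\log r)$, there is an absolute constant $r_0$ such that for all $r\ge r_0$,
$$ha\le\frac{\sqrt r}{2}\le|H|\qquad\text{and}\qquad\frac{2r}{3}\le ha^3\le r.$$

If $r<r_0$, then $h$ is bounded by a constant. Any two elements of $B$ are joined by a path with at most $2h+1$ vertices, so Lemma 4 transposes them with at most $4h+5$ exchanges. Since $r-1$ transpositions suffice, we may assume that $r\ge r_0$.

First consider a set $A$ of $ha^3$ consecutive elements of the list. Cut it into $a^3$ blocks, and arrange these in an $a\times a\times a$ grid. Each element of $A$ then has coordinates $(p,i,j,k)$, where $p$ is its position in its block.

A *slab* is the union of the $a$ blocks on an axis-parallel line of the grid. The slabs in each of the three directions partition $A$. A *round* is a permutation of $A$ that maps every slab in one direction to itself. A slab has $ha\le|H|$ elements, so by Lemma 15 a round takes at most $35r$ exchanges.

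Every permutation of $A$ is a product of five rounds. To see this, apply Lemma 16 with $(p,i)$ as the first coordinate and $(j,k)$ as the second. The first and last factors are rounds. The middle factor permutes the pairs $(j,k)$ for each fixed $(p,i)$. Applying Lemma 16 to all of these permutations splits it into factors that change only $j$, only $k$, and only $j$, respectively. These are rounds as well. Thus any permutation of $A$ takes at most $175r$ exchanges.

Finally, let $A$ and $A'$ consist of the first and the last $ha^3$ elements of the list. Then $B\setminus A\subseteq A'$ and $|B\setminus A|\le r/3\le|A\cap A'|$. With one permutation of $A$, we move all labels in $A$ that are destined for $B\setminus A$ into $A\cap A'$. A permutation of $A'$ then gives every element of $B\setminus A$ its correct label, and a second permutation of $A$ completes the job. The total is at most $525r$. ∎

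We can now prove the main result.

**Theorem 18.** *There is an absolute constant $C$ such that any two compatible labelled bases of a rank-$r$ matroid are connected by at most $Cr$ exchanges. Such a sequence can be found in polynomial time.*

*Proof.* Ignoring the labels, we turn the first basis into the second with at most $r$ exchanges. By compatibility, what is left is to permute the labels within each component. The ranks of the components sum to $r$, and components of rank at most 1 need no work. So it suffices to realize a given permutation $\sigma$ of a basis $B_0$ of a connected matroid of rank $r\ge2$.

By Lemma 5, we may restrict to a sparse connected matroid that contains $B_0$. We move from $B_0$ to its canonical basis with at most $r$ exchanges. This carries the labels along some bijection $\psi$. We realize $\psi\sigma\psi^{-1}$ using Lemma 17, and return to $B_0$ by undoing the exchanges that defined $\psi$.

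All proofs above and in Section 7 are constructive. They use polynomially many computations of fundamental graphs, connected components, bases and bipartite edge colourings, so the sequence can be found in polynomial time. ∎

The graphic matroid of a 2-connected graph is connected, which gives the following.

**Corollary 19.** *Any two edge-labelled spanning trees of a 2-connected graph on $n$ vertices are connected by $O(n)$ exchanges.*

## 4 Lower bounds

An exchange moves a single label. Shifting all labels of a basis cyclically therefore takes at least $r$ exchanges when $r\ge2$, and Theorem 18 is tight for every connected matroid.

**Corollary 20.** *For every connected matroid of rank $r\ge2$, the largest distance between two labelled bases is $\Theta(r)$.*

It is natural to ask whether a better choice of basis could make every swap cheap, removing the need for a hub. We show that the diameter in Corollary 13 cannot be improved, even for graphic matroids.

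Let $D_0$ be a single edge, whose ends are its *terminals*. The graph $D_k$ joins its two terminals by two parallel *branches*, each consisting of two copies of $D_{k-1}$ in series. For $k\ge1$, it is 2-connected, and its matroid has rank $r<4^k$.

**Theorem 21.** *For $k\ge1$, the fundamental graph of every spanning tree of $D_k$ has diameter at least $k>\frac12\log r$.*

*Proof.* Fix a spanning tree $S$. Let $F$ be a copy of some $D_i$ with $i\ge1$ in the construction. It meets the rest of the graph only in its terminals, so each of its vertices is connected to a terminal within the forest $S\cap F$. Call an edge of $F$ *exposed* if, in the fundamental graph, it has a neighbour outside $F$. We claim that one of the four copies of $D_{i-1}$ in $F$ has no exposed edge.

Suppose that $S\cap F$ is connected. The fundamental cycle of each free edge of $F$ stays in $F$. Any other fundamental cycle that uses an edge of $F$ follows the path in $S\cap F$ between the terminals. So all exposed edges lie on this path, which avoids one of the two branches.

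Otherwise, $S\cap F$ has two components, one for each terminal. The fundamental cycle of a free edge outside $F$ cannot pass through $F$. So every exposed edge is a free edge between the two components. The middle vertex of a branch is connected to a terminal of $F$ through one of the two copies in that branch. All vertices of this copy lie in the same component, so it has no exposed edge.

The claim gives nested copies $D_k=F_k\supset\dots\supset F_0$ such that all neighbours of edges in $F_{i-1}$ lie in $F_i$. A walk in the fundamental graph that starts at the single edge of $F_0$ therefore needs at least $k$ steps to leave $F_{k-1}$. ∎

## 5 Shortest sequences

Consider two compatible labelled bases $B$ and $B'$, and let $d$ be the distance between them. A *connector* is a subgraph of $G=G(M,B)$ that, for each label whose initial and final elements differ, contains a path between these two elements. Let $s$ be the minimum number of edges in a connector. Finding $s$ is an instance of the Steiner forest problem.

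**Lemma 22.** *Given a sequence of exchanges from $B$ to $B'$, let $Z$ be the set of elements that enter or leave the basis at some point. Then $G[Z]$ is a connector.*

*Proof.* Every basis in the sequence agrees with $B$ outside $Z$, so the sequence takes place in $M_Z$. Each label that moves stays within one component of $M_Z$. By Lemma 1, this is a component of $G[Z]$. ∎

**Theorem 23.** *We have $s/2\le d\le Cs$, where $C$ is the constant from Theorem 18. A sequence of at most $4Cd$ exchanges from $B$ to $B'$ can be found in polynomial time.*

*Proof.* For a shortest sequence, the set $Z$ from Lemma 22 has at most $2d$ elements. A spanning forest of $G[Z]$ is a connector, so $s\le2d$.

Conversely, take a connector with $s'$ edges and no isolated vertices, and let $Z$ be its vertex set. The two labelled bases agree outside $Z$, so they restrict to labelled bases of $M_Z$. These are compatible by Lemma 1. Every edge of the connector has exactly one end in $B$, so $M_Z$ has rank at most $s'$. Theorem 18 gives a sequence of at most $Cs'$ exchanges.

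Taking $s'=s$ proves the upper bound. The Steiner forest algorithm of Agrawal, Klein and Ravi [2] finds a connector with $s'\le2s\le4d$ in polynomial time. ∎

Some constant factor is unavoidable. We reduce from minimum vertex cover in cubic graphs, which is NP-hard to approximate within $1+\delta$ for some $\delta>0$ [3].

**Theorem 24.** *There is an $\varepsilon>0$ such that approximating the distance between two edge-labelled spanning trees within a factor of $1+\varepsilon$ is NP-hard.*

*Proof.* Let $\Gamma$ be a cubic graph with $n$ edges, and let $\tau\ge n/3$ be the size of its smallest vertex cover. Our graph contains the vertices of $\Gamma$, two vertices $u_e$ and $u'_e$ for each edge $e$ of $\Gamma$, and a vertex $o$ adjacent to all others. We also join $u_e$ and $u'_e$ to both ends of $e$.

Both spanning trees are the star centred at $o$. They differ by interchanging the labels on $ou_e$ and $ou'_e$ for every $e$. We claim that their distance is $4n+\tau$.

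For the upper bound, assign each edge of $\Gamma$ to one of its ends in a smallest cover, and handle the cover vertices $c$ one at a time. For each edge $e$ assigned to $c$, exchange the single tree edge at $c$ for $cu_e$. The fundamental cycle of $cu'_e$ now contains $ou_e$ and $ou'_e$, so three exchanges swap their labels. After the last such $e$, exchange the tree edge at $c$ for $oc$. This takes $4n+\tau$ exchanges in total.

For the lower bound, we count exchanges by the edge that enters the tree. Let $u$ be one of the $2n$ vertices $u_e$ or $u'_e$. The edge $ou$ must leave the tree and enter it again. While it is absent, the tree contains another edge at $u$, which must also have entered. No edge joins two such vertices, so this accounts for $4n$ exchanges.

In addition, let $K$ be the set of vertices $c$ of $\Gamma$ for which $oc$ leaves the tree at some point. Each of these edges enters again, giving $|K|$ more exchanges. In the initial fundamental graph, every path from $ou_e$ to $ou'_e$ begins with $ou_e,\ cu_e,\ oc$ for an end $c$ of $e$. By Lemma 22, $K$ is therefore a vertex cover. This proves the claim.

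Since $4n+\tau\le13\tau$, a $(1+\varepsilon)$-approximation of the distance gives a $(1+13\varepsilon)$-approximation of $\tau$. ∎

## 6 Conclusions and open problems

We proved that compatible labelled bases of a rank-$r$ matroid are at distance $O(r)$, which is tight for every connected matroid of rank at least 2. The distance between a given pair is within a constant factor of the size of a Steiner forest in the fundamental graph. It has a constant-factor approximation, but no polynomial-time approximation scheme unless P = NP.

We did not try to optimize the constants. For connected matroids of large rank, our proof gives $528r$ exchanges. On the other hand, the construction in Theorem 24, with a single vertex $c$ joined to every $u_e$ and $u'_e$, has rank $r=2n+1$ and requires $2r-1$ exchanges. What is the right constant? And can the distance be approximated within a small factor, by a method that does not route every label through a hub?

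## 7 Lemmas and proofs

The lemmas in this section are known. We include proofs because Theorem 18 needs them in constructive form.

**Proof of Lemma 6.** Let $e\in B$ and $B'=B-e+f$. Take $x\in B-e$ and $y\notin B+f$. Since $B'-x+e=B-x+f$ and $B'-f+y=B-e+y$, the exchange interchanges the neighbourhoods of $e$ and $f$, and they stay adjacent to each other. The renaming restores their neighbourhoods.

After the pivot, $x$ and $y$ are adjacent exactly when $(B\setminus\{e,x\})\cup\{f,y\}$ is a basis. We use the following standard fact [14, Chapter 39]. For $S\subseteq B$ and $S'\subseteq E\setminus B$ of equal size, $(B\setminus S)\cup S'$ is a basis if $G[S\cup S']$ has exactly one perfect matching, and is not a basis if it has none.

Here the possible matchings are $\{ef,xy\}$ and $\{ey,xf\}$. If the second is absent, the adjacency of $x$ and $y$ is unchanged. If the second is present and $xy$ is not an edge, there is exactly one matching, so $xy$ becomes an edge. ∎

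**Proof of Lemma 9.** Call a component *big* if it has more than $m/2$ vertices. We maintain an induced path $v_0,\dots,v_i$ and a big component $K_i$ of the graph minus $N[\{v_0,\dots,v_{i-1}\}]$, such that $K_i$ meets $N[v_i]$. Initially, $v_0$ is the given vertex and $K_0$ is the whole graph.

If removing $N[\{v_0,\dots,v_i\}]$ leaves no big component, we stop. Otherwise, let $K_{i+1}$ be that component. It intersects $K_i$ and avoids $N[v_i]$, so it is a proper subset of $K_i$.

Since $K_i$ is connected, some $v_{i+1}\in K_i\setminus K_{i+1}$ has a neighbour in $K_{i+1}$. This vertex lies in $N[v_i]$, as it would otherwise belong to $K_{i+1}$. It is not $v_i$, which has no neighbour in $K_{i+1}$. Because it lies in $K_i$, it extends the induced path. The components shrink at each step, so the process ends. ∎

**Proof of Lemma 11.** Fix an element $e$ and let $M_0=M$. While $M_i$ has more than one element, choose a circuit $C_i$ of $M_i$ through $e$. Remove the elements of $C_i-e$ one by one, using Lemma 2 to keep the matroid connected, and call the result $M_{i+1}$. If this stops at $M_t$, then
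$$\sum_{i<t}(|C_i|-1)=m-1.$$
Every circuit of a minor extends to a circuit of $M$. So if $t\le\sqrt{m-1}$, the largest $C_i$ gives a large enough circuit.

Otherwise, start with a cocircuit of $M_{t-1}$ through $e$, which has at least two elements. A cocircuit $D$ of $M_{i+1}$ through $e$ extends to a cocircuit $D'$ of $M_i$. A circuit and a cocircuit never share exactly one element, so $D'$ contains an element of $C_i-e$. This element is not in $M_{i+1}$, and hence $|D'|>|D|$. Working back to $M_0$ gives a cocircuit with at least $t+1$ elements.

To extend a circuit of a minor, add a basis of the contracted set and take the unique circuit in the union. Cocircuits are extended in the same way in the dual. ∎

**Proof of Lemma 16.** Given a permutation $\sigma$, form a bipartite multigraph on two copies of $Q$. For each item $(p,q)$, join $q$ on the left to the $Q$-coordinate of $\sigma(p,q)$ on the right. This graph is $|P|$-regular, so by König's theorem it has a proper edge colouring with the elements of $P$ as colours.

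First change the $P$-coordinate of each item to its colour. Then give it its final $Q$-coordinate, and then its final $P$-coordinate. Each step is a bijection, because every colour occurs exactly once at each vertex. ∎
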